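# Single-logarithmic stability for the surface impedance of a Lipschitz obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessandrini, Sincich and Vessella proved that one far field pattern determines the surface impedance of a Lipschitz obstacle with log-log stability. We prove single-logarithmic stability under weaker hypotheses, without using a boundary doubling inequality. A single logarithm is best possible for every Lipschitz obstacle. For $C^{1,1}$ obstacles and $C^{0,\alpha}$ impedances we find the exact rate, which is $(\log\log(1/\varepsilon)/\log(1/\varepsilon))^\alpha$.

## 1. Setting and results

Fix $k>0$, $\omega\in\mathbb S^2$, $R\ge2$, $M\ge2$, $0<r_0\le1$ and $\Lambda>0$. Let $D\subset\mathbb R^3$ be a domain with $\overline D\subset B_{R/2}(0)$ and connected exterior $\Omega=\mathbb R^3\setminus\overline D$. We assume that $\Gamma=\partial D$ is Lipschitz with constants $r_0,M$. That is, for each $y\in\Gamma$ there are orthonormal coordinates centred at $y$ and an $M$-Lipschitz function $\gamma$ with $\gamma(0)=0$ such that
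$$\Omega\cap B_{r_0}(y)=\{x\in B_{r_0}(y):x_3>\gamma(x')\}.$$
We call $\Gamma$ of class $C^{1,1}$ if in addition $\nabla\gamma$ is $M/r_0$-Lipschitz. The unit normal $\nu$ points into $\Omega$, which is the orientation for which a positive impedance is absorbing.

An impedance $\lambda\in L^\infty(\Gamma;\mathbb C)$ is *admissible* if $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\Lambda$. Its total field $u=e^{ik\omega\cdot x}+u^s$ solves
$$\Delta u+k^2u=0\ \text{ in }\Omega,\qquad \partial_\nu u+i\lambda u=0\ \text{ on }\Gamma,$$
with $u^s$ radiating. Let $F(\lambda)\in L^2(\mathbb S^2)$ be the far field pattern of $u^s$, and put
$$\ell(\varepsilon)=\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)},\qquad 0<\varepsilon<e^{-e}.$$

### Previous results

Let $\lambda_1,\lambda_2$ be real, Lipschitz and bounded below by a positive constant, with $\|F(\lambda_1)-F(\lambda_2)\|_{L^2}\le\varepsilon$.

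* For $C^{1,1}$ boundaries, Sincich [S1] proved $\|\lambda_1-\lambda_2\|_\infty\le C\ell(\varepsilon)^\vartheta$ with an unspecified $\vartheta>0$.
* For Lipschitz boundaries, Alessandrini, Sincich and Vessella [ASV] proved $\|\lambda_1-\lambda_2\|_\infty\le C(\log\log(1/\varepsilon))^{-\vartheta}$.

To my knowledge these are the best known estimates. A local log-log estimate appears in [BCJ]. The later paper [S2], on the corrosion problem, has the same division into log for $C^{1,1}$ and log-log for Lipschitz boundaries. The obstruction identified in [ASV] is that a boundary doubling inequality is not known for Lipschitz domains.

### New results

Unless stated otherwise, positive constants $C,c,\varepsilon_0$ depend only on $k,R,r_0,M,\Lambda$. Constants $C_*,c_*$ are absolute.

**Theorem 1 (Lipschitz obstacles).** Let $\lambda_1,\lambda_2$ be admissible, and let $\lambda_1-\lambda_2$ have a nondecreasing modulus of continuity $\mu$. If $\|F(\lambda_1)-F(\lambda_2)\|_{L^2}\le\varepsilon\le\varepsilon_0$, then
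$$\|\lambda_1-\lambda_2\|_{L^\infty(\Gamma)}\le 2\mu\big(C\ell(\varepsilon)^\theta\big)+\varepsilon^{1/2},\qquad \theta=\frac{c_*}{M^2\log M}.\tag{1}$$

In particular, under the hypotheses of [ASV],
$$\|\lambda_1-\lambda_2\|_{L^\infty(\Gamma)}\le C\big(\log(1/\varepsilon)\big)^{-\theta/2}\qquad(0<\varepsilon<1).$$

**Theorem 2 ($C^{1,1}$ obstacles).** Suppose in addition that $\Gamma$ is $C^{1,1}$ and $\|\lambda_j\|_{C^{0,\alpha}}\le E$, where $0<\alpha\le1$. Then (1) holds with $\theta=1$, and so
$$\|\lambda_1-\lambda_2\|_{L^\infty(\Gamma)}\le C\ell(\varepsilon)^\alpha .$$
Here the constants also depend on $\alpha$ and $E$.

**Theorem 3 (optimality).** Let $0<\alpha\le1$. Below, $c>0$ is independent of $\varepsilon$.

(a) Fix any Lipschitz obstacle as above and constants $0<\eta<\lambda_*$. For every small $\varepsilon$ there are real $\lambda_1,\lambda_2$ with $\|\lambda_j-\lambda_*\|_{C^{0,\alpha}}\le\eta$ such that
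$$\|F(\lambda_1)-F(\lambda_2)\|_{L^2}\le\varepsilon,\qquad\|\lambda_1-\lambda_2\|_\infty\ge c\,\ell(\varepsilon)^\alpha.$$

(b) For every $M\ge2$ there is an obstacle with Lipschitz constant $M$ and the following property. For every $\vartheta>\frac2\pi\arctan\frac1M$ and every small $\varepsilon$ there are complex $\lambda_1,\lambda_2$ with $\|\lambda_j-1\|_{C^{0,\alpha}}\le\frac12$ such that
$$\|F(\lambda_1)-F(\lambda_2)\|_{L^2}\le\varepsilon,\qquad\|\lambda_1-\lambda_2\|_\infty\ge c\,(\log(1/\varepsilon))^{-\alpha\vartheta}.$$

Thus the single logarithm in Theorem 1 cannot be improved, and Theorem 2 is sharp up to the constant. By (b), the exponent in (1) must tend to zero as $M\to\infty$. We do not determine its best value.

### Method

The paper [ASV] proves a lower bound $e^{-N}$ for the size of $u$ on boundary balls of radius $r$, where $N$ is a power of $1/r$. Dividing by this bound produces the second logarithm.

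We show that near every such ball there is a boundary point $y$ where $|u(y)|$ is comparable to the supremum of $|u|$ on a solid ball of radius $rN^{-a}/8$ about $y$. This radius is still a power of $r$. On that ball we estimate $u_1-u_2$ relative to $|u(y)|$. The exponentially small size of $u(y)$ is paid for only in the final propagation of smallness, where it merely changes the exponent.

Choosing a point by a weighted maximum is a familiar device from blow-up arguments. Our use of a Cauchy estimate to find a place of lower growth is in the spirit of Logunov's hyperplane lemma [L].

## 2. Standard tools

We use the notation
$$d(x)=\operatorname{dist}(x,\Gamma),\qquad \Omega_s(y)=\overline\Omega\cap\overline{B_s(y)},\qquad \Gamma_s(y)=\Gamma\cap\overline{B_s(y)},\qquad |v|_A=\sup_A|v|,$$
with the essential supremum for $L^\infty$ data. Put $\kappa=(1+M^2)^{-1/2}$ and $s_0=r_0/16$. In the coordinates at $y\in\Gamma$, for $s\le s_0$,
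$$B_{\kappa s}(y+se_3)\subset\Omega,\qquad B_{\kappa s}(y-se_3)\subset D.\tag{2}$$

A *solution* always means a solution of $\Delta v+k^2v=0$. Normal derivatives are understood weakly:
$$\int_\Omega(\nabla v\cdot\nabla\varphi-k^2v\varphi)=-\int_\Gamma(\partial_\nu v)\varphi\tag{3}$$
for all $\varphi\in H^1(\Omega)$ with bounded support.

**Three balls.** If $v$ is a solution in $B_{2\rho}$, $\rho\le4$ and $0<\sigma\le\frac12$, then
$$|v|_{B_\rho}\le C_\sigma|v|_{B_{\sigma\rho}}^{\tau(\sigma)}|v|_{B_{2\rho}}^{1-\tau(\sigma)},\qquad\tau(\sigma)=\frac{\log(4/3)}{\log(2/\sigma)}.\tag{4}$$
Indeed, $v(x)e^{kx_4}$ is harmonic in four variables. Apply the logarithmic convexity of its spherical $L^2$ means at the radii $\sigma\rho$, $3\rho/2$, $2\rho$, and then Poisson's formula.

**Boundary regularity.** A solution with $\partial_\nu v+i\lambda v\in L^\infty(\Gamma)$, $|\lambda|\le\Lambda$, is continuous on $\overline\Omega$. There is $\beta=\beta(M)>0$ such that, for $y\in\Gamma$ and $0<t\le s\le s_0$,
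$$\operatorname*{osc}_{\Omega_t(y)}v\le C(t/s)^\beta\big(|v|_{\Omega_s(y)}+s|\partial_\nu v|_{\Gamma_s(y)}\big).\tag{5}$$
If $\partial_\nu v+i\lambda v=0$, then also
$$|v|_{\Omega_s(y)}\le Cs^{-3}\int_{\Omega_{2s}(y)}|v|.\tag{6}$$
These are the De Giorgi–Nash–Moser estimates, after bi-Lipschitz flattening and reflection; see [GT, Ch. 8] and [N]. For complex $v$, local boundedness is applied to the subsolution $|v|$, and the Hölder estimate to $\operatorname{Re}v$ and $\operatorname{Im}v$.

The next four lemmas are essentially known [ARRV, ASV, B]. We prove them in the forms we need.

**Lemma 4.** Let $v$ be a solution in $\Omega$ with $|v|\le1$. Let $R'\ge R$, and let $z,z'\in\Omega\cap\overline{B_{R'}}$ satisfy $d(z),d(z')\ge t$, where $0<t\le1$. If $|v(z')|\ge e^{-T}$ with $T\ge1$, then
$$|v|_{B_{t/2}(z)}\ge\exp(-CTt^{-p}),\qquad p=C_*M\ge1,$$
where $C$ also depends on $R'$.

*Proof.* There is a chain of balls $B^1,\dots,B^J$ of radius at most $1$ with
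$$B^1\subset B_{t/2}(z),\quad z'\in B^J,\quad 4B^j\subset\Omega,\quad B^{j+1}\subset2B^j,\quad J\le C_*M\log(1/t)+C.$$
To construct it, suppose first that $d(z)<r_0/4$, and use the coordinates at a nearest boundary point. Then $d(z+\sigma e_3)\ge\kappa(t+\sigma)$ for $0\le\sigma\le r_0/4$. Take centres $z+\sigma_je_3$ and radii $\kappa(t+\sigma_j)/4$, where $t+\sigma_j=(1+\kappa/16)^{j-1}t$, until the radius is at least $c$. If $d(z)\ge r_0/4$, use growing concentric balls instead. Do the same at $z'$, in reverse order.

For small $c$, the points of $\Omega\cap B_{2R'}$ at distance more than $c$ from its boundary form a connected set [ARRV, §5]. So at most $C$ further balls join the two pieces.

By (4), $|v|_{B^{j+1}}\le C|v|_{B^j}^{\tau(1/2)}$. Iterating gives $\log(1/|v|_{B^1})\le\tau(1/2)^{-J}(T+C)$. ∎

**Lemma 5.** Let $v$ be a radiating solution in $\Omega$ with $|v|\le1$. Suppose $|v(z)|\ge e^{-T}$ and $d(z)\ge t$, where $T\ge2$ and $0<t\le1$. Then its far field satisfies
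$$\|v_\infty\|_{L^2}\ge\exp(-CS\log S),\qquad S=Tt^{-p}.$$

*Proof.* Let $A=\{2R<|x|<4R\}$. We have $\|v\|_{L^2(A)}\ge e^{-CS}$. For $|z|\le5R$ this follows from Lemma 4 and interior estimates. For $|z|>5R$ it follows from Green's representation on $\{|x|=3R\}$ and interior estimates.

Expand $v=\sum_nh_n^{(1)}(k|x|)Y_n(\hat x)$, where $Y_n$ is a spherical harmonic of degree $n$. Then $\|v_\infty\|^2=k^{-2}\sum\|Y_n\|^2$. Also $|h_n^{(1)}(k\rho)|$ is comparable to $(2n-1)!!\,(k\rho)^{-n-1}$, uniformly for $n\ge0$ and $R\le\rho\le4R$ [CK, Ch. 2]. Split the sum at degree $m\ge1$, and compare the tail with its value on $|x|=R$. This gives
$$\|v\|_{L^2(A)}\le(Cm)^m\|v_\infty\|_{L^2}+C2^{-m}.$$
Take $m=\lceil C'S\rceil$, with $C'$ large enough to absorb the last term. ∎

**Lemma 6.** For admissible $\lambda$ and $g\in L^\infty(\Gamma)$, the radiating solution with $\partial_\nu v+i\lambda v=g$ satisfies $|v|_\Omega\le C\|g\|_\infty$.

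*Proof.* Existence and uniqueness follow as usual from the Fredholm alternative and Rellich's lemma. Normalize $|v|_\Omega=1$. We must show $\|g\|_\infty\ge c$, so assume $\|g\|_\infty\le1$.

By (5) and (2), there is $z$ with $d(z)\ge c$ and $|v(z)|\ge\frac12$. Lemma 5 gives $\|v_\infty\|\ge c$. On the other hand, Green's identity gives
$$k\|v_\infty\|^2=\operatorname{Im}\int_\Gamma\bar v\,\partial_\nu v=\operatorname{Im}\int_\Gamma\bar vg-\int_\Gamma\operatorname{Re}\lambda\,|v|^2\le C\|g\|_\infty.\qquad∎$$

From now on $u$ is the total field of an admissible impedance. Lemma 6 and Green's representation give, for some $R_1\le C$,
$$|u|_\Omega\le C,\qquad |u(x)|\ge\tfrac12\quad\text{for }|x|\ge R_1.\tag{7}$$

**Lemma 7 (scale-invariant Cauchy estimate).** Let $\tau=\tau(\kappa/6)$, so that $\tau\ge c_*/\log M$. For $y\in\Gamma$ and $s\le s_0$,
$$|u|_{\Omega_s(y)}\le C\,|u|_{\Gamma_{8s}(y)}^{\tau}\,|u|_{\Omega_{8s}(y)}^{1-\tau}.\tag{8}$$

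*Proof.* Put $b=|u|_{\Gamma_{8s}(y)}$ and $m=|u|_{\Omega_{8s}(y)}$, so $b\le m$. With $\Phi(x,\xi)=e^{ik|x-\xi|}/(4\pi|x-\xi|)$, define
$$P(x)=\int_{\Gamma_{8s}(y)}\big(u\,\partial_{\nu(\xi)}\Phi(x,\xi)-\Phi(x,\xi)\,\partial_\nu u\big)\,d\sigma(\xi).$$
Since $|\partial_\nu u|\le\Lambda|u|$ and $\Gamma_{8s}(y)$ has area at most $Cs^2$, Fubini's theorem gives $\int_{B_{8s}(y)}|P|\le Cs^3b$.

For $\varphi\in C_c^\infty(B_{8s}(y))$, both $\int_\Omega u(\Delta+k^2)\varphi$ and $\int P(\Delta+k^2)\varphi$ equal $\int_\Gamma(\varphi\,\partial_\nu u-u\,\partial_\nu\varphi)$. Hence $H=u\mathbf 1_\Omega-P$ is a solution in the whole ball $B_{8s}(y)$, and $H=-P$ in $D$.

Let $y'=y-se_3$. Interior estimates and (2) give
$$|H|_{B_{7s}(y)}\le Cm,\qquad |H|_{B_{\kappa s/2}(y')}\le Cb.$$
Apply (4) with centre $y'$ and $\rho=3s$. This yields $|H|_{B_{2s}(y)}\le Cb^\tau m^{1-\tau}$. Therefore $\int_{\Omega_{2s}(y)}|u|\le Cs^3b^\tau m^{1-\tau}$, and (6) finishes the proof. ∎

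Let $x_0\in\Gamma$ and $r\le s_0$. Lemma 4 with $z=x_0+re_3/16$, together with (7), gives $|u|_{\Omega_{r/8}(x_0)}\ge\exp(-Cr^{-p})$. By (8) we recover the lower bound of [ASV]:
$$|u|_{\Gamma_r(x_0)}\ge\exp(-Cr^{-p}).\tag{9}$$

## 3. A good boundary point at a polynomial scale

Fix $x_0\in\Gamma$ and $0<r\le s_0$, and put $b=|u|_{\Gamma_r(x_0)}>0$. Let $N\ge1$ be any number such that
$$|u(x)|\le b\,(2+|x-x_0|/r)^N\qquad(x\in\overline\Omega).\tag{10}$$
In this section and the next, **all constants are independent of $N$ and $r$.**

Define the weight $W(x)=(2+|x-x_0|/r)^{2N}$. It satisfies
$$\frac{W(x)}{W(x')}\le\Big(1+\frac{|x-x'|}{2r}\Big)^{2N}\le e^{N|x-x'|/r}.\tag{11}$$
For $t\ge0$ let
$$U(t)=\sup\{|u(x)|/W(x):\ x\in\overline\Omega,\ d(x)\le t\}.$$
Finally, set
$$a=1+3/\tau,\qquad s=\tfrac18\,rN^{-a}.$$

**Proposition 8.** Let $y\in\Gamma$ maximize $|u|/W$ on $\Gamma$. Then
$$U(0)\ge9^{-N}b,\qquad|y-x_0|\le7r,\qquad|u|_{\Omega_s(y)}\le C|u(y)|.$$

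*Proof.* On $\Gamma_r(x_0)$ we have $W\le9^N$, so $U(0)\ge9^{-N}b$. By (10), $|u|/W\le bW^{-1/2}$ everywhere. At $y$ this gives $(2+|y-x_0|/r)^N\le9^N$, that is, $|y-x_0|\le7r$. It also gives $U(t)\le b$. Hence the nondecreasing function $\phi(t)=\log(U(t)/U(0))$ satisfies
$$0\le\phi\le N\log9\le3N.$$

Let $0<t\le r/N$ and let $x\in\overline\Omega$ have $d(x)\le t$. Choose a nearest point $\xi\in\Gamma$. On $\Omega_{8t}(\xi)$ we have $d\le8t$ and, by (11), $W\le e^9W(x)$. So (8), applied at $\xi$ with radius $t$, gives
$$|u(x)|\le CW(x)\,U(0)^\tau U(8t)^{1-\tau}.$$
Taking the supremum over $x$, we obtain
$$\phi(t)\le C+(1-\tau)\phi(8t)\qquad(0<t\le r/N).$$
Iterating $j$ times,
$$\phi(8^{-j}r/N)\le C/\tau+3N(1-\tau)^j.$$

Take $j=\lceil\tau^{-1}\log N\rceil$. Then $N(1-\tau)^j\le1$ and $8^{-j}r/N\ge s$. Therefore $U(s)\le CU(0)$. For $x\in\Omega_s(y)$ we conclude from (11) that
$$|u(x)|\le U(s)W(x)\le CU(0)W(y)=C|u(y)|.\qquad∎$$

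## 4. A lower bound for the difference of two fields

Let $\lambda_1\ne\lambda_2$ be admissible, with total fields $u_1,u_2$, and put $\delta=\|\lambda_1-\lambda_2\|_\infty$. Say that the pair is *resolved at scale* $r\le s_0$ if there are $x_0\in\Gamma$ and $f_0\in\mathbb C$ with
$$|f_0|=\delta,\qquad|\lambda_1-\lambda_2-f_0|\le\delta/2\quad\text{a.e. on }\Gamma_{8r}(x_0).$$
Assume this, and set
$$u=u_1,\qquad f=\frac{\lambda_1-\lambda_2}{f_0},\qquad w=\frac{u_1-u_2}{-if_0}.$$
Then $w$ is a radiating solution, and
$$\partial_\nu w+i\lambda_2w=fu,\qquad|f|\le1\ \text{on }\Gamma,\qquad|f-1|\le\tfrac12\ \text{on }\Gamma_{8r}(x_0).\tag{12}$$
By Lemma 6 and (7), $|w|_\Omega\le C$. Let $b,N,W,U,s,y$ be as in Section 3, for these $u$, $x_0$ and $r$.

**Proposition 9.** There is $z\in\Omega$ such that
$$d(z)\ge cs,\qquad|w(z)|\ge cs\,9^{-N}b,$$
and
$$|w(x)|\le C|w(z)|\,(1+|x-z|/r)^{2N}\qquad(x\in\Omega).\tag{13}$$

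*Proof. Step 1: $w$ is large near $y$, relative to $u(y)$.* Put $X=|w|_{\Omega_s(y)}$ and $Q=s|u(y)|$. We claim that $X\ge cQ$.

By Proposition 8 and (5), there is a constant $c_1\in(0,\frac12]$ such that $|u-u(y)|\le|u(y)|/4$ on $\Omega_{c_1s}(y)$. Since $\Gamma_s(y)\subset\Gamma_{8r}(x_0)$, (12) gives
$$\operatorname{Re}\big(fu/u(y)\big)\ge\tfrac14\quad\text{on }\Gamma_{c_1s}(y).\tag{14}$$

On $\Gamma_s(y)$ we have $|\partial_\nu w|\le C(X+Q)/s$. Test (3) with $\chi^2\bar w$, where $\chi$ is a standard cutoff between $B_{s/2}(y)$ and $B_s(y)$. This gives the Caccioppoli inequality
$$\int_{\Omega_{s/2}(y)}|\nabla w|^2\le Cs(X^2+XQ).$$

Now take $0\le\varphi\le1$ supported in $B_{c_1s}(y)$, equal to $1$ on $B_{c_1s/2}(y)$, with $|\nabla\varphi|\le C/s$. By (14), (12) and (3),
$$csQ\le\Big|\int_\Gamma fu\varphi\Big|\le Cs^{1/2}\|\nabla w\|_{L^2(\Omega_{s/2}(y))}+CsX\le Cs\big(X+\sqrt{XQ}\big).$$
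This proves the claim.

*Step 2: moving away from the boundary.* Since $w$ is bounded and continuous, $|w|/W$ attains its maximum $Y$ over $\overline\Omega$ at some point $z_0$. Step 1 and (11) give
$$Y\ge\frac{X}{eW(y)}\ge cs\,U(0).\tag{15}$$
Consequently, almost everywhere on $\Gamma$,
$$|\partial_\nu w|\le\Lambda|w|+|u|\le(\Lambda Y+U(0))W\le CYW/s.\tag{16}$$

Let $\eta\in(0,1)$ be a small constant. If $d(z_0)\ge\eta s$, take $z=z_0$. Otherwise let $\xi\in\Gamma$ be nearest to $z_0$. On $\Omega_s(\xi)$ we have $W\le eW(z_0)$. Hence (5) and (16) give
$$\operatorname*{osc}_{\Omega_{\eta s}(\xi)}w\le C\eta^\beta\,YW(z_0)=C\eta^\beta|w(z_0)|.$$
Fix $\eta$ so that $C\eta^\beta\le\frac12$, and take $z=\xi+\eta se_3$.

In both cases $d(z)\ge\kappa\eta s$ and $|w(z)|\ge YW(z)/(2e)$. The lower bound for $|w(z)|$ follows from (15), Proposition 8 and $W\ge1$. Finally, (13) follows from $|w|\le YW$ and (11). ∎

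## 5. Proof of Theorem 1

**Proposition 10.** If an admissible pair is resolved at scale $r\le s_0$, then
$$\|\lambda_1-\lambda_2\|_\infty\le\exp\big(Cr^{-q}\log(1/r)\big)\,\|F(\lambda_1)-F(\lambda_2)\|_{L^2},\tag{17}$$
with $q=C_*M^2\log M$.

*Proof.* By (7) and (9), we may choose $N=Cr^{-p}$ so that (10) holds and $b\ge e^{-N}$. Then $s=cr^{1+ap}$. Proposition 9 gives a point $z$ with
$$d(z)\ge cr^{1+ap},\qquad|w(z)|\ge\exp(-Cr^{-p}).$$
Apply Lemma 5 to $w/C$, with
$$S=Cr^{-p}\,r^{-p(1+ap)}=Cr^{-(2p+ap^2)}.$$
Since $p\le C_*M$ and $a\le C_*\log M$, we have $2p+ap^2\le q$ for a suitable absolute constant in $q$. Hence $\|w_\infty\|\ge\exp(-Cr^{-q}\log(1/r))$. As $\|w_\infty\|=\|F(\lambda_1)-F(\lambda_2)\|/\delta$, this is (17). ∎

We now show that (17), for any given $q\ge1$, implies (1) with $\theta=1/q$. Put $L=\log(1/\varepsilon)$ and $r=A\,\ell(\varepsilon)^{1/q}$, with $A\ge1$. Then $\log(1/r)\le\log L$, so
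$$Cr^{-q}\log(1/r)\le CA^{-q}L\le L/2$$
once $A$ is a large enough constant. For $\varepsilon\le\varepsilon_0$ we have $r\le s_0$.

If $\delta\le2\mu(8r)$, then (1) holds. Otherwise, take $x_0$ where $|\lambda_1-\lambda_2|$ is largest, and $f_0=(\lambda_1-\lambda_2)(x_0)$. The pair is then resolved at scale $r$, and (17) gives $\delta\le e^{L/2}\varepsilon=\varepsilon^{1/2}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

By the last argument, it suffices to prove (17) with $q=1$. In this section constants may also depend on $\alpha$ and $E$. We need a bounded $N$ and a sharp substitute for Lemma 4.

**Lemma 11.** Under the hypotheses of Theorem 2, (10) holds with some $N\le C$, and $b\ge cr^N$.

*Proof.* We first show that
$$|u|_{\Omega_{2t}(x_0)}\le C|u|_{\Omega_t(x_0)}\qquad(t>0).\tag{18}$$
For real Lipschitz impedances this is essentially the doubling inequality of [S1]. We use the same kind of reduction, which goes back to [AE].

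Let $\psi\in H^1(\Omega)$ solve $\Delta\psi=\psi$ with $\partial_\nu\psi=i\lambda_1$. By Schauder estimates, $\psi$ and $\nabla\psi$ are bounded by $C$. So $v=e^\psi u$ satisfies $\partial_\nu v=0$ and $|\Delta v|\le C(|v|+|\nabla v|)$.

In the coordinates at $x_0$, let $n=(-\nabla\gamma,1)$, and let $n_t$ be its mollification at scale $t$. The map
$$\Psi(\xi)=(\xi',\gamma(\xi'))+\xi_3\,n_{\xi_3}(\xi'),\qquad\xi_3\ge0,$$
is a $C^{1,1}$ chart near $0$, and $\partial_3\Psi$ is normal to $\Gamma$ on $\{\xi_3=0\}$. The mixed normal-tangential coefficients of the pulled-back Laplacian therefore vanish there. Hence the even reflection $\tilde v$ of $v\circ\Psi$ satisfies
$$\Big|\sum a_{ij}\partial_{ij}\tilde v\Big|\le C(|\tilde v|+|\nabla\tilde v|)$$
in a ball of fixed radius, with real, symmetric, uniformly elliptic, Lipschitz coefficients $a_{ij}$.

For such functions the interior doubling inequality $\int_{B_{2t}}|\tilde v|^2\le C\int_{B_t}|\tilde v|^2$ holds for $t\le c$. Its constants depend only on the coefficient bounds and on a bound for the ratio of the $L^2$ norms of $\tilde v$ on two balls of fixed radii [LNW, Theorems 1.2 and 1.3]. That ratio is bounded by (6), (7) and (9). Iterating the doubling inequality a bounded number of times and using (6) gives (18) for $t\le c$. For $t\ge c$, (18) follows directly from (7) and (9).

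By (18) and (8),
$$|u|_{\Omega_r(x_0)}\le C|u|_{\Omega_{r/8}(x_0)}\le Cb^\tau|u|_{\Omega_r(x_0)}^{1-\tau},$$
so $|u|_{\Omega_r(x_0)}\le Cb$. Iterating (18) gives (10) with $N\le C$. Evaluating (10) on $|x|=R_1$ gives $b\ge cr^N$. ∎

**Lemma 12.** Let $v$ be a solution in $B_\rho(0)$. Let $0<t\le\rho/8$ and $|z|=\rho-t$, and suppose that
$$|v(x)|\le A\,|v(z)|\,(1+|x-z|/t)^K\qquad(x\in B_\rho).$$
Then $|v|_{B_{\rho/2}}\ge e^{-C/t}|v(z)|$, where $C=C(A,K,k,\rho)$.

*Proof.* We may assume that $\rho=1$, $z=(1-t)e_1$, $v(z)=1$, and that $K$ is an integer. The function $V=v(x)e^{kx_4}$ is harmonic in the unit ball of $\mathbb R^4=\mathbb R\times\mathbb R^3$. For $\zeta=\xi+i\sigma$ in the unit disc, put
$$H(\zeta)=\frac{\sigma}{4\pi}\int_{\mathbb S^2}V(\xi,\sigma\Theta)\,d\Theta.$$
The equation for spherical means in $\mathbb R^3$ gives $H_{\xi\xi}+H_{\sigma\sigma}=0$. Thus $G=H_\sigma+iH_\xi$ is holomorphic, and $G(\xi)=v(\xi e_1)$ for real $\xi$.

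The hypothesis gives $|H(\zeta)|\le Ct(1+|1-\zeta|/t)^{K+1}$. Gradient estimates on discs of radius $t/4$ then give
$$|G(\zeta)|\le C(1+|1-\zeta|/t)^{K+1}\qquad(|\zeta|\le1-t/2).$$
On this disc $|1-\zeta|\ge t/2$. So the holomorphic function
$$\widetilde G(\zeta)=\Big(\frac t{1-\zeta}\Big)^{K+1}G(\zeta)$$
is bounded there by a constant $C_1\ge1$, and $\widetilde G(1-t)=1$.

Apply Hadamard's three circles theorem with radii $\frac14$, $1-t$ and $1-t/2$. The exponent of the inner circle is at least $t/3$, so $\max_{|\zeta|=1/4}|\widetilde G|\ge C_1^{-3/t}$. Finally,
$$\max_{|\zeta|=1/4}|\widetilde G|\le\max_{|\zeta|=1/4}|G|\le C\sup_{|\zeta|<1/2}|H|\le C|v|_{B_{1/2}}.\qquad∎$$

Now let the pair be resolved at scale $r$. Since $\Gamma$ is $C^{1,1}$, there is $\rho\in[c,1]$ such that $B_{2\rho}(\xi+2\rho\nu(\xi))\subset\Omega$ for all $\xi\in\Gamma$. By Lemma 11 and Proposition 9, there are $t=cr\le\rho/8$ and $z\in\Omega$ with
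$$d(z)\ge t,\qquad|w(z)|\ge cr^{N+1},\qquad|w(x)|\le C|w(z)|(1+|x-z|/t)^{2N},$$
where $N\le C$.

We claim that some point $z_*$ satisfies $d(z_*)\ge\rho/2$ and $|w(z_*)|\ge e^{-C/r}$. If $d(z)\ge\rho/2$, take $z_*=z$. Otherwise write $z=\xi+d(z)\nu(\xi)$ with $\xi\in\Gamma$. The ball of radius $\rho$ centred at $z+(\rho-t)\nu(\xi)$ lies in $\Omega$, and Lemma 12 in this ball gives $z_*$.

Lemma 5, applied to $w/C$ at $z_*$, gives $\|w_\infty\|\ge\exp(-Cr^{-1}\log(1/r))$. This is (17) with $q=1$, and Theorem 2 follows. ∎

## 7. Proof of Theorem 3

### Part (a)

We use a dimension count, in the spirit of Mandache [M] and Di Cristo–Rondi [DR].

Let $\Pi_m$ be the orthogonal projection onto spherical harmonics of degree at most $m$. Its range has real dimension $2(m+1)^2$. In the formula
$$F(\lambda)(\hat x)=\frac1{4\pi}\int_{|\xi|=3R}\big(u^s\,\partial_re^{-ik\hat x\cdot\xi}-e^{-ik\hat x\cdot\xi}\,\partial_ru^s\big)\,d\sigma(\xi),$$
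replace the exponential by its Taylor polynomial of degree $m$. By (7) and interior estimates,
$$\|(I-\Pi_m)F(\lambda)\|\le(C/m)^m,$$
uniformly over admissible $\lambda$, with $\Lambda=\lambda_*+\eta$.

Choose $J=2(m+1)^2+1$ points $y_j\in\Gamma$ at mutual distances at least $2\rho$, where $\rho=c/m$. For $\mathbf a\in\partial[-1,1]^J$ put
$$\lambda_{\mathbf a}(x)=\lambda_*+c_0\rho^\alpha\sum_j\mathbf a_j\,(1-|x-y_j|/\rho)_+.$$
For a small $c_0$ independent of $m$, we have $\|\lambda_{\mathbf a}-\lambda_*\|_{C^{0,\alpha}}\le\eta$.

The map $\mathbf a\mapsto\Pi_mF(\lambda_{\mathbf a})$ is continuous by Lemma 6. By the Borsuk–Ulam theorem it takes the same value at some pair $\pm\mathbf a$. For this pair,
$$\|F(\lambda_{\mathbf a})-F(\lambda_{-\mathbf a})\|\le2(C/m)^m,\qquad\|\lambda_{\mathbf a}-\lambda_{-\mathbf a}\|_\infty=2c_0\rho^\alpha.$$
Take $m=\lceil2/\ell(\varepsilon)\rceil$. Then $2(C/m)^m\le\varepsilon$ for small $\varepsilon$, and $\rho\ge c\,\ell(\varepsilon)$. ∎

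### Part (b)

*The obstacle.* Start with a cube $D^0$, whose Lipschitz constant is $\sqrt2\le M$. Let $u^0$ be its total field for $\lambda=1$. By (9), $u^0$ is nonzero at some interior point of a face. Take coordinates centred there, with the cube below $\{x_3=0\}$, and drill a small conical pit:
$$D^\eta=D^0\setminus\{x_3\ge M|x'|-\eta\}.$$

For small $\eta$ these obstacles have Lipschitz constants $r_0,M$ independent of $\eta$. Their total fields $u^\eta$ for $\lambda=1$ are uniformly bounded, uniformly Hölder continuous, and bounded in $H^1$ on bounded sets. This follows from (7), (5) and Caccioppoli's inequality.

As $\eta\to0$, the contributions of the pit to (3) tend to zero, and Green's representation preserves the radiation condition. By uniqueness, $u^\eta\to u^0$ locally uniformly on $\mathbb R^3\setminus D^0$. By the uniform Hölder bound, $u^\eta$ is nonzero at the tip of the pit for small $\eta$.

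Fix such an $\eta$, write $u=u^\eta$, and move the origin to the tip. In some ball $B_{2\rho}$, the exterior coincides with the cone $\mathcal K=\{x_3>M|x'|\}$, and $|u|\ge c$.

*The perturbation.* We may assume $\vartheta<1$. Put $P=1/\vartheta$ and $\zeta=x_3+ix_1$. On $\overline{\mathcal K}$, $|\zeta|$ is comparable to $|x|$, and $P|\arg\zeta|\le P\arctan(1/M)<\pi/2$. For small $t>0$ define
$$w_t(x)=c_0t^{1+\alpha}g(\zeta/t)\,e^{ikx_2},\qquad g(\zeta)=\zeta^3e^{-\zeta^P}.$$
This is a solution in $\mathcal K$. On $\overline{\mathcal K}\cap B_{2\rho}$ it satisfies
$$|\nabla^jw_t|\le Cc_0\,t^{1+\alpha-j}(|x|/t)^{3-j}e^{-c(|x|/t)^P},\qquad j=0,1,2.\tag{19}$$

Let $\chi$ be a radial cutoff supported in $B_\rho$ and equal to $1$ on $B_{\rho/2}$. Then $\partial_\nu\chi=0$ on $\Gamma$. Let $e_t$ be radiating, with
$$(\Delta+k^2)e_t=-(\Delta+k^2)(\chi w_t)\ \text{ in }\Omega,\qquad\partial_\nu e_t+ie_t=0\ \text{ on }\Gamma.$$
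By (19) the source is $O(e^{-ct^{-P}})$. Subtracting a volume potential and applying Lemma 6 shows that $|e_t|_\Omega$ and the far field of $e_t$ are also $O(e^{-ct^{-P}})$.

Put $v=u+\chi w_t+e_t$. For small $t$ we have $c\le|v|\le C$ on $\Gamma\cap B_\rho$. We also have $|x||\nabla v|\le C$ there, by local gradient estimates at scale $|x|$, since the cone is smooth away from its tip. By construction, $v$ is the total field of the impedance
$$\lambda_2=1+i\chi\,\frac{\partial_\nu w_t+iw_t}{v}.$$

Write $\nabla_T$ for the tangential gradient. From (19) and $|\nabla_T\nu|\le C/|x|$ we get
$$|\lambda_2-1|\le Cc_0t^\alpha,\qquad|\nabla_T\lambda_2|\le Cc_0t^{\alpha-1}.$$
Hence $\|\lambda_2-1\|_{C^{0,\alpha}}\le\frac12$ if $c_0$ is fixed small enough.

Choose $x_*\in\partial\mathcal K\setminus\{0\}$ with $g'(\zeta(x_*))\ne0$. At the point $tx_*$,
$$|\partial_\nu w_t+iw_t|=c_0t^\alpha|g'(\zeta(x_*))|\,|\nu_3+i\nu_1|+O(t^{1+\alpha}),$$
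and $\nu_3=\kappa>0$. With $\lambda_1=1$ we therefore have
$$\|\lambda_1-\lambda_2\|_\infty\ge ct^\alpha,\qquad\|F(\lambda_1)-F(\lambda_2)\|\le Ce^{-ct^{-P}}.$$
Taking $t$ to be a small constant times $(\log(1/\varepsilon))^{-\vartheta}$ proves (b). ∎
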